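\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\Symp}{{\rm Symp}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Map}{{\rm Map}}

\begin{document}
\title[Fixed spheres of circle actions]{Fixed spheres of circle actions
and topology of symplectomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lower bounds of L\^e and Ono for the ranks of
homotopy groups of symplectomorphism groups. The loops involved are explicit
circle actions with two fixed spheres. A single cup product on
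$S^2\times S^2$ shows that they have infinite order, even in the space of all
continuous self-maps.
\end{abstract}

\maketitle

\section{Introduction}

A compact Lie group acting on a symplectic manifold $(M,\om)$ supplies
elements of the homotopy groups of $\Symp(M,\om)$. Two questions arise about
such an element:

1) Does it have infinite order?

2) Does it still have infinite order in $\Diff(M)$, or in the space
$\Map(M,M)$ of continuous self-maps?

We answer them for the manifolds studied by L\^e and Ono \cite{LO}. Our
method is to restrict a hypothetical contraction of a circle action to its
fixed spheres and to one path between them.

Section 2 describes two circle actions. Section 3 contains the topological
lemma on which the proof rests, and section 4 applies it to obtain the
following results. Let $(X_1,\om_1)$ be any non-monotone symplectic manifold
diffeomorphic to $S^2\times S^2$, let $(X_2,\om_2)$ be any symplectic manifold
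diffeomorphic to $\C P^2\#\overline{\C P^2}$, and let $(N,\om_0)$ be a compact
symplectic manifold, possibly a point. Put
$(M_j,\Om_j)=(X_j\times N,\om_j\oplus\om_0)$. Homotopy groups of spaces of
maps are based at the identity.

\medskip

{\bf Theorem \ref{thm:pi1}.} {\it For $j=1,2$, some symplectic circle action on
$(M_j,\Om_j)$ has infinite order in $\pi_1(\Map(M_j,M_j))$. In particular:

a) $\pi_1(\Symp(M_j,\Om_j))\otimes\Q\neq0$;

b) the image of $\pi_1(\Symp(M_j,\Om_j))$ in $\pi_1(\Diff(M_j))$ has rank at
least $1$.}

\medskip

{\bf Theorem \ref{thm:pi3}.} {\it The image of $\pi_3(\Symp(M_1,\Om_1))$ in
$\pi_3(\Diff(M_1))$ has rank at least $2$.}

\medskip

These statements contain both theorems announced in the introduction of
\cite{LO}, namely Theorems 4.5 and 4.8 there. We neither use nor compute the
parameterized Gromov-Witten invariants constructed in that paper.

The loop of infinite order on $X_1$ was discovered by Gromov
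\cite[2.4.C$_2$]{G}, and Abreu and McDuff \cite{AM} computed the rational
cohomology of $\Symp(X_j,\om_j)$ with pseudoholomorphic curves. Softer
arguments are also known. Following a suggestion of Kono, L\^e and Ono compute
the cohomology ring of an $X_1$-bundle over $S^2$, which they build from a
deformation of a Hirzebruch surface. McDuff and Tolman \cite{MT} detect toric
loops by following the center of mass of the moment polytope as the symplectic
form varies. McDuff \cite{Mc1} treats blow-ups such as $X_2$ through the volume
of a blown-up bundle, viewed as a polynomial in the size of the blow-up. She
also notes that her loops survive in the space of self-maps and in products.
The last two methods are surveyed in \cite[\S2]{Mc2}.

Our contribution is the proof. It handles $X_1$, $X_2$ and the factor $N$ by
one argument, which needs no bundle associated with the loop, no deformation of
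a complex or symplectic structure, and no volume computation. The nearest
antecedent we know is the work of K\c edra and McDuff \cite{KM}, who relate
contractions of circle actions to Whitehead products and to quadratic
relations in $H^2$. The sphere swept out by a path between fixed points is a
standard device, see \cite[\S2.1]{Mc2}.

\section{Standard forms and circle actions}

In this section we fix models for $X_1$ and $X_2$ and write down a symplectic
circle action on each.

\subsection{Standard symplectic forms}\label{ss:forms}

Let $\sigma_x(\xi,\eta)=x\cdot(\xi\times\eta)$ be the area form of the unit
sphere $S^2\subset\R^3$. For $a\ge b>0$ put
$$P(a,b)=(S^2\times S^2,\ a\sigma\oplus b\sigma).$$
This manifold is monotone exactly when $a=b$.

For $a>b>0$ let $B(a,b)$ be the symplectic manifold obtained from the shell
$$\{w\in\C^2 : b\le\pi|w|^2\le a\}$$
by collapsing each Hopf circle in its boundary to a point. This is the usual
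symplectic blow-up of $\C P^2$. The inner boundary becomes the exceptional
sphere $E$ and the outer boundary becomes a line $L$, so that
$$L\cdot L=1,\qquad E\cdot E=-1,\qquad L\cdot E=0.$$

By work of Taubes, Li-Liu \cite{LL} and Lalonde-McDuff \cite{LM}, {\it every
symplectic manifold diffeomorphic to $S^2\times S^2$ is symplectomorphic to some
$P(a,b)$, and every one diffeomorphic to $\C P^2\#\overline{\C P^2}$ is
symplectomorphic to some $B(a,b)$}; see \cite[\S1]{AM} for this formulation. We
may therefore take
$$X_1=P(a,b),\qquad X_2=B(a,b),\qquad a>b>0.$$
The proofs in \cite{LO} start from the standard forms as well. This
normalization is our only appeal to the symplectic literature, and it is not
needed if the forms are given as standard.

\subsection{The circle actions}\label{ss:actions}

On $X_2$ we let the circle act by scalar multiplication of $\C^2$. This action
is symplectic, and it fixes $E$ and $L$ pointwise.

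On $X_1$ the vector $\mu(x,y)=ax+by\in\R^3$ never vanishes, because $a>b$. Put
$n=\mu/|\mu|$, write $R_n^t$ for the rotation about $n$ through the angle $t$,
and define
$$\varphi_t(x,y)=(R_n^tx,\,R_n^ty),\qquad t\in\R/2\pi\Z .$$
This is the bending flow of Kapovich and Millson \cite{KaM}, an instance of a
construction of Guillemin and Sternberg \cite{GS}.

\begin{lemma}\label{lem:bend}
The maps $\varphi_t$ form a symplectic circle action on $X_1$, which fixes the
spheres $\{y=x\}$ and $\{y=-x\}$ pointwise.
\end{lemma}

\begin{proof}
We have $\mu\circ\varphi_t=R^t_n\mu=\mu$. So the axis $n$ is constant along
orbits, and $\varphi_t$ is a circle action with generator
$V=(n\times x,\,n\times y)$. Since $\sigma_x(n\times x,\eta)=n\cdot\eta$ for
$\eta\in T_xS^2$, we get
$$\iota_V(a\sigma\oplus b\sigma)=n\cdot(a\,dx+b\,dy)=d|\mu|.$$
Thus the action is Hamiltonian. If $y=\pm x$, then $n=x$, and $(x,y)$ is fixed.
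\end{proof}

\section{An obstruction to contracting a circle action}

Let $D\subset\C$ be the closed unit disk, and let $S^1=\p D$ act on a manifold
$M$. If $\gamma:I\to M$ is a path between two fixed points, the map
$(z,s)\mapsto z\cdot\gamma(s)$ is constant on each end of the cylinder
$S^1\times I$. It therefore defines a sphere in $M$, which we say is {\it swept
out} by $\gamma$. We write $c(Z)$ for the value of a class $c\in H^2(M;\R)$ on
an oriented sphere $Z$.

\begin{lemma}\label{lem:key}
Let $Z_0,Z_1\subset M$ be embedded $2$-spheres consisting of fixed points, and
let $F$ be swept out by a path $\gamma$ from $p_0\in Z_0$ to $p_1\in Z_1$.
Suppose that a class $c\in H^2(M;\R)$ satisfies
$$c^2=0,\qquad c(Z_0)\ne0,\qquad c(Z_1)\neq0,\qquad c(F)\ne0.$$
Then the action has infinite order in $\pi_1(\Map(M,M))$.
\end{lemma}

\begin{proof}
Suppose that its $k$-th power is trivial. Then there is a continuous map
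$\Phi:D\times M\to M$ with $\Phi(z,p)=z^k\cdot p$ for $z\in\p D$.

For $i=0,1$ we have $\Phi(z,p)=p$ on $\p D\times Z_i$, so $\Phi$ induces a map
$$\Phi_i:(D/\p D)\times Z_i\to M$$
from a product of two spheres. On the second factor it is the inclusion of
$Z_i$. On the first it is the sphere $A_i=\Phi(\,\cdot\,,p_i)$. Hence
$\Phi_i^*c=c(A_i)\,u+c(Z_i)\,v$, where $u,v$ are the standard generators of
$H^2(S^2\times S^2)$. Squaring gives
$$0=\Phi_i^*(c^2)=2\,c(A_i)\,c(Z_i)\,uv,$$
and so $c(A_0)=c(A_1)=0$.

Now consider the map $(z,s)\mapsto\Phi(z,\gamma(s))$ on the solid cylinder
$D\times I$. Its top is $A_1$, its bottom is $A_0$, and its side covers $F$
with degree $k$. Therefore $k[F]=\pm([A_1]-[A_0])$ in $H_2(M)$. It follows that
$k\,c(F)=0$, that is, $k=0$.
\end{proof}

\section{Ranks of homotopy groups}

It remains to find the data required by Lemma \ref{lem:key} for the two actions
of section \ref{ss:actions}.

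\begin{theorem}\label{thm:pi1}
For $j=1,2$, some symplectic circle action on $(M_j,\Om_j)$ has infinite order
in $\pi_1(\Map(M_j,M_j))$. In particular:

a) $\pi_1(\Symp(M_j,\Om_j))\otimes\Q\neq0$;

b) the image of $\pi_1(\Symp(M_j,\Om_j))$ in $\pi_1(\Diff(M_j))$ has rank at
least $1$.
\end{theorem}

\begin{proof}
Let the circle act on $X_j$ as in section \ref{ss:actions} and trivially on $N$.
It is enough to find $c,Z_0,Z_1,\gamma$ on $X_j$: we then pull $c$ back to
$X_j\times N$ and place the spheres and the path in a slice $X_j\times\{q\}$.

{\it The case $j=1$.} Take $Z_0=\{y=x\}$ and $Z_1=\{y=-x\}$, and let $c$ be the
pull-back of a generator of $H^2(S^2;\Z)$ under $(x,y)\mapsto y$. Then $c^2=0$
and $c(Z_i)=\pm1$. With $r=b/a<1$ and $0\le s\le\pi$, define
$\gamma(s)=(x(s),y(s))$ by
$$x(s)=\bigl(-r\sin s,\ 0,\ \sqrt{1-r^2\sin^2s}\,\bigr),\qquad
y(s)=(\sin s,\ 0,\ \cos s).$$
This path runs from $(e,e)\in Z_0$ to $(e,-e)\in Z_1$, where $e=(0,0,1)$. Along
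it the vector $\mu$ is a non-zero multiple of $e$, so $n=e$ by continuity. The
second component of $F$ is thus $(t,s)\mapsto R_e^t\,y(s)$, which is the
parametrization of $S^2$ by spherical coordinates. Hence $c(F)=\pm1$.

{\it The case $j=2$.} Take $Z_0=E$ and $Z_1=L$, and let $c$ be Poincar\'e dual
to $E+L$. Then $c(E)=-1$, $c(L)=1$, and $c^2=0$ because $(E+L)\cdot(E+L)=0$. A
radial segment across the shell sweeps out a fiber $F$ of the projection
$X_2\to\C P^1$, $w\mapsto[w]$. Since $E$ and $L$ are sections of this
projection, $c(F)=\pm2$.

In both cases Lemma \ref{lem:key} gives the first assertion. Statements a) and
b) follow from the inclusions
$\Symp(M_j,\Om_j)\to\Diff(M_j)\to\Map(M_j,M_j)$.
\end{proof}

The bound for $\pi_3$ needs only evaluation at a point. The argument is
essentially the one in \cite{LO}.

\begin{theorem}\label{thm:pi3}
The image of $\pi_3(\Symp(M_1,\Om_1))$ in $\pi_3(\Diff(M_1))$ has rank at least
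$2$.
\end{theorem}

\begin{proof}
Let $SO(3)\times SO(3)$ rotate the two spheres of $M_1=S^2\times S^2\times N$.
Evaluating at a point and forgetting $N$, we obtain a composition
$$SO(3)\times SO(3)\to\Symp(M_1,\Om_1)\to\Diff(M_1)\to S^2\times S^2 .$$
It is a fibration whose fiber is a torus, so it induces an isomorphism on
$\pi_3$. Hence $\pi_3(SO(3)\times SO(3))=\Z^2$ injects into
$\pi_3(\Diff(M_1))$, and this injection factors through
$\pi_3(\Symp(M_1,\Om_1))$.
\end{proof}

\begin{remark}
When $N$ is a point, the bounds in both theorems are attained \cite{AM}. The
hypothesis $a\neq b$ on $X_1$ serves to keep $\mu$ away from zero. For $a=b$ the
axis $n$ is undefined along $\{y=-x\}$, and $\pi_1(\Symp(P(a,a)))$ is in fact
finite \cite{G}.
\end{remark}

\end{document}
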